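\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sH}{\mathscr{H}_e}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ve}{\mathcal{V}_e}
\newcommand{\Diff}{\mathrm{Diff}_e}

\begin{document}

\title[Domains of Dirac and Laplace operators]
{A short proof of the domain theorem for Dirac and Laplace operators on stratified spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be the Gauss--Bonnet or the spin Dirac operator of an iterated cone-edge
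metric on a compact stratified space. Hartmann, Lesch and Vertman showed that a
sufficiently large spectral gap on the links makes $D$ and $D^2$ essentially
self-adjoint, with weighted edge Sobolev spaces as domains. We derive this from one
Hardy inequality, which follows from an anticommutation relation and the triangle
inequality. No parametrix is constructed. The argument treats all powers $D^m$ at
once and requires only a gap larger than $m-\frac12$. This threshold is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

The regular part of a singular space is an incomplete manifold, so spectral theory
on such a space begins with the question of domains. For conical singularities the
answer goes back to Cheeger \cite{Che}, Chou \cite{Cho}, and Br\"uning and Seeley
\cite{BS}. Simple edges are accessible through the calculus of Mazzeo \cite{Maz}.
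In arbitrary depth, Albin, Leichtnam, Mazzeo and Piazza \cite{ALMP} proved essential
self-adjointness of the signature operator for suitably scaled metrics on Witt spaces.

Hartmann, Lesch and Vertman \cite[Theorem 1.1]{HLV1} determined the exact domains
of the Gauss--Bonnet and spin Dirac operators and of their squares. They invert the
model operators by means of uniform estimates for Bessel functions, and build
parametrices on interpolation scales of Hilbert spaces. Our purpose is to give a
short proof of their theorem.

The hypothesis is a spectral Witt condition with gap $\gamma$. It asks that
$\|Sv\|\ge\gamma\|v\|$ for the tangential operators $S$ on the links, see
Definition~\ref{def:witt}. The weighted edge Sobolev spaces $\sH^{s,a}(M)$ are
recalled in \S\ref{sec:sobolev}.

\begin{theorem}\label{thm:main}
Let $D$ be the Gauss--Bonnet or the spin Dirac operator of an iterated cone-edge
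metric on the regular part $M$ of a compact stratified space, and let $m\ge1$ be an
integer. If the spectral Witt condition holds with a gap $\gamma>m-\frac12$, then
$D^m$ is essentially self-adjoint and
\begin{equation}\label{eq:main}
\sD_{\max}(D^m)=\sD_{\min}(D^m)=\sH^{m,m}(M).
\end{equation}
In particular, $\gamma>\frac12$ suffices for $D$ and $\gamma>\frac32$ suffices for
$D^2$. For every $0<\gamma\le m-\frac12$ there is an example in which
\eqref{eq:main} fails.
\end{theorem}

The size of the gap needs a comment. In the arXiv version of \cite{HLV1}, whose
numbering we follow, the cases $m=1,2$ are both stated for $\gamma>1$. For $D$ this is
contained in Theorem~\ref{thm:main}. \emph{For $D^2$ the statement with $\gamma>1$ is
false}, for both operators, as a flat four-torus with a marked point shows
(Example~\ref{ex:torus}). The reason is that \cite[\S4.3]{HLV1} takes the orders of
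the Bessel functions to be the eigenvalues of $|S|+\frac12$, whereas they are those of
$|S+\frac12|$. The proof there needs these orders to exceed $\frac32$, which means
$\gamma>2$. This is the hypothesis under which the same authors restate their theorem
in \cite[Definition 4.1, Theorem 4.2]{HLV2}. Theorem~\ref{thm:main} contains the
corrected statement and lowers $2$ to the optimal value $\frac32$.

Our proof rests on three observations.
\begin{enumerate}
\item On a model edge, $D$ is a sum of two anticommuting symmetric terms, once it is
multiplied on both sides by the square root of the radial function $x$. This gives a
weighted Hardy inequality on test sections (Lemma~\ref{lem:hardy}).
\item The inequality admits the weights $x/(x+\delta)$ uniformly in $\delta$, and
these weights remove the error made in cutting off near $x=0$. Hence an estimate on
test sections already implies regularity (Proposition~\ref{prop:reg}).
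\item Powers of a self-adjoint operator are self-adjoint. Hence regularity for the
first order operator is enough, and $D^2$ needs no analysis of its own.
\end{enumerate}
Besides the fact just quoted, we use interior elliptic regularity and the closed
graph theorem. We use no Fourier transform, Bessel functions, interpolation or
parametrices, and we do not need the spectrum on the links to be discrete.

We turn to related work and to the origin of the ingredients. Gil, Krainer and Mendoza
\cite{GKM} identify minimal domains of elliptic operators of any order on a simple
edge. The threshold $\frac12$ for essential self-adjointness of $D$ is classical on
cones \cite{Cho,BS}, and Albin and Gell-Redman \cite{AG1,AG2} treat it by microlocal
methods on edges and stratified spaces. Jovanovic and Wang \cite{JW} and Wang, Xie and
Yu \cite{WXY} prove essential self-adjointness of twisted Dirac operators on iterated
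conical and polyhedral spaces, respectively.

As in \cite{HLV1}, we freeze coefficients and argue by induction on the depth.
Observation (1) reflects the familiar fact that a model edge is conformal to the
product of a hyperbolic space with the link; see Ammann and Gro{\ss}e \cite{AmG} for
Dirac operators on such products. Conjugating an operator with a spectral gap by a
regularized weight is the method of Combes and Thomas \cite{CT} and Agmon \cite{Agm}.
Nenciu and Nenciu \cite{NN} combined it with Hardy inequalities to prove essential
self-adjointness of Schr\"odinger operators.

\section{Iterated cone-edge metrics and edge Sobolev spaces}

The geometric setting is that of \cite[\S2]{HLV1}, see also \cite{ALMP}. We recall the
part of it that enters the proof.

\subsection{Stratified spaces and edge vector fields}

Let $\overline M$ be a compact smoothly stratified space with regular part $M$. Its
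resolution $\widetilde M$ is a compact manifold with corners, and $\rho$ denotes a
product of defining functions of its boundary hypersurfaces. A singular point $p$ has
a neighborhood $\cU\subset\overline M$ with resolution
\[
\widetilde{\cU}=[0,1)_x\times\{y\in\R^b : |y|<1\}\times\widetilde F ,
\]
in which $p$ corresponds to the fiber $\{x=0,\ y=0\}$. The link $\overline F$ is
again a compact smoothly stratified space, with regular part $F$. Regular points have
depth zero. All points of $\overline F$, and all points of $\cU$ with $x>0$, have
smaller depth than $p$. We may assume $\rho=x\rho_F$ on $\widetilde{\cU}$, and we
write $\cU_r=\{x<r,\ |y|<r\}$ for $r\le\frac12$. Supports are taken in $\overline M$.

The edge vector fields $\Ve$ are defined by induction on the depth. They are the
smooth vector fields on $\widetilde M$ that lie over each $\widetilde{\cU}$ in
\[
C^\infty(\widetilde{\cU})\textup{-span}\,
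\{\rho\partial_x,\ \rho\partial_{y_1},\dots,\rho\partial_{y_b},\ \Ve(F)\}.
\]
The same induction shows that $\Ve$ is a Lie algebra and that
\begin{equation}\label{eq:tangent}
\frac{V\rho}{\rho},\quad \frac{Vx}{x},\quad \frac{Vy_i}{x}
\quad\text{are smooth up to the boundary for } V\in\Ve .
\end{equation}
The fields $\rho^{-1}\Ve$ are the smooth sections of a vector bundle ${}^{ie}TM$ over
$\widetilde M$. Note that $dx$ and $dy_i$ are smooth sections of its dual.

\subsection{Iterated cone-edge metrics}

An iterated cone-edge metric $g$ is a smooth bundle metric on ${}^{ie}TM$ which over
each $\widetilde{\cU}$ has the form $dx^2+g_Y(y)+x^2g_F(y)+h$. Here $g_Y$ is a metric
on the stratum, $g_F(y)$ restricts to iterated cone-edge metrics on the links, and
$|h|=O(x)$. Choose the coordinates $y$ orthonormal at $p$, and let $g_F$ be the metric
of the link at $p$. We only use that $g$ and the \emph{model metric}
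\[
g_p=dx^2+|dy|^2+x^2g_F
\]
agree, as bundle metrics on ${}^{ie}TM$, over the fiber $\{x=0,\ y=0\}$.

\subsection{Weighted edge Sobolev spaces}\label{sec:sobolev}

Let $E\to\widetilde M$ be the exterior algebra of ${}^{ie}T^*M$ or the spinor bundle,
according to the choice of $D$. Elements of $C_0^\infty(M,E)$ are called \emph{test
sections}, and $\|\cdot\|$ is the $L^2$-norm. As usual, $\sD_{\max}(D^m)$ consists of
the $u\in L^2$ with $D^mu\in L^2$ as a distribution, and $\sD_{\min}(D^m)$ is the
closure of the test sections in the graph norm.

Fix a smooth connection $\nabla$ on $E$ and finitely many fields $W_i$ spanning $\Ve$.
Let $\mathcal W_s$ be the set of products of at most $s$ of the operators
$\nabla_{W_i}$. Their linear combinations with coefficients in
$C^\infty(\widetilde M,\operatorname{End}E)$ form the space $\Diff^s$. The weighted
edge Sobolev space $\sH^{s,a}=\rho^a\sH^s(M)$ is defined by finiteness of the norm
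\[
\|u\|_{s,a}=\sum_{L\in\mathcal W_s}\|L(\rho^{-a}u)\| .
\]
By \eqref{eq:tangent}, operators in $\Diff^1$ map $\sH^{s+1,a}$ boundedly to
$\sH^{s,a}$.

Suppose that $\varphi\in C^\infty(0,\infty)$ and that $(t\partial_t)^l\varphi$ is
bounded for every $l\ge0$. By \eqref{eq:tangent}, every iterated edge derivative of
$\varphi(\rho/\epsilon)$ is bounded uniformly in $\epsilon>0$, and so is every iterated
edge derivative of $\varphi(x/\epsilon)$ on $\cU_{1/2}$. The Leibniz rule and dominated
convergence give the following.
\begin{itemize}
\item[(M)] Multiplication by $\varphi(\rho/\epsilon)$ is bounded on $\sH^{s,a}$
uniformly in $\epsilon$. If $\varphi(t)=0$ for large $t$, it tends strongly to zero as
$\epsilon\to0$. The same holds for $\varphi(x/\epsilon)$ on sections supported in
$\cU_{1/2}$.
\end{itemize}
Fix a smooth function $\chi$ with $\chi=0$ on $(0,1]$ and $\chi=1$ on $[2,\infty)$.
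By (M), $\chi(\rho/\epsilon)u\to u$ in $\sH^{s,a}$. After mollification we see that test
sections are dense in $\sH^{s,a}$, and that a section supported in $\cU_r$ is a limit of
test sections supported in $\cU_r$.

Property (M) also applies to the weight that we use throughout,
\begin{equation}\label{eq:w}
w=w_\delta=\frac{x}{x+\delta},\qquad x\partial_xw=(1-w)\,w,\qquad \delta>0 .
\end{equation}
Constants $C$ never depend on $\delta$, $\epsilon$, $r$ or the section being estimated.

\section{Dirac operators on a model edge}

\subsection{The model operator}

Let $D_p$ be the Gauss--Bonnet, respectively spin Dirac, operator of $g_p$ on
$(0,\infty)\times\R^b\times F$, and let $f=\dim F$. Orthonormal frames $(e_i)$ on $F$
give orthonormal frames $(\partial_x,\partial_y,x^{-1}e_i)$, and these identify $E$
with the pullback of a bundle over $\widetilde F$. Write $c$ for Clifford
multiplication and put $\Gamma=c(dx)$, which is skew-adjoint and unitary.
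Multiplication by $x^{f/2}$ is an isometry from $L^2(g_p)$ onto
$L^2(dx\,dy\,d\mathrm{vol}_F)$. It gives the standard normal form, cf.\ \cite{BS,Cho},
\begin{equation}\label{eq:model}
x^{f/2}D_p\,x^{-f/2}=A+x^{-1}P,\qquad
A=\Gamma\partial_x+\sum_{i=1}^bc(dy_i)\,\partial_{y_i},
\end{equation}
where $P$ acts on $F$ and does not depend on $(x,y)$.

For spinors, the covariant derivative along $e_i$ is
$\nabla^F_{e_i}+\frac12\Gamma c(e_i)$. The second term contributes $\frac f{2x}\Gamma$
to $D_p$ and is removed by the rescaling, so $P=\sum_ic(e_i)\nabla^F_{e_i}$. For forms,
let $N$ be the degree along $F$. The rescaled exterior derivative is
$dx\wedge\bigl(\partial_x+x^{-1}(N-\frac f2)\bigr)+d_y+x^{-1}d_F$, and adding its
adjoint gives
\[
P=d_F+d_F^t+(dx\wedge{}+\iota_{\partial_x})\bigl(N-\tfrac f2\bigr).
\]
In both cases we read off two properties.
\begin{itemize}
\item[(P1)] $P$ is symmetric and anticommutes with $\Gamma$ and all $c(dy_i)$, hence
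with~$A$.
\item[(P2)] Up to an endomorphism that is smooth on $\widetilde F$, the operator $P$ is
a direct sum of copies of $\pm D_F$. Here $D_F$ is the Gauss--Bonnet, respectively spin
Dirac, operator of $(F,g_F)$.
\end{itemize}

\subsection{The spectral Witt condition}

The tangential operator at $p$ is $S=\Gamma^{-1}P$. In terms of it, \eqref{eq:model}
takes the form $\Gamma(\partial_x+x^{-1}S)+T$ used in \cite{HLV1}, where $T$
collects the $y$-derivatives.

\begin{definition}\label{def:witt}
The \emph{spectral Witt condition with gap $\gamma>0$} holds for $D$ if at every
singular point
\begin{equation}\label{eq:gap}
\|Pv\|=\|Sv\|\ge\gamma\|v\|,\qquad v\in C_0^\infty(F,E),
\end{equation}
and if, recursively, it holds with the same gap for the operator $D_F$ of every link.
\end{definition}

\begin{remark}
For $\gamma>1$ this is \cite[Definition 10.2]{HLV1}, where \eqref{eq:gap} is imposed in
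all depths. The recursive clause is in fact automatic. If $z$ is a singular point of
$\overline F$, then the points $(x,0,z)$ with $x>0$ are singular points of
$\overline M$ with the same link as $z$. As $x\to0$, their link metrics converge
locally smoothly to that of $z$, because $g-g_p\to0$. For fixed $v$, the inequality
\eqref{eq:gap} passes to the limit.
\end{remark}

\subsection{A Hardy inequality}

The next lemma is the only place where the size of the gap matters.

\begin{lemma}\label{lem:hardy}
Assume \eqref{eq:gap}, and let $j$ be an integer with $0\le j<\gamma-\frac12$. For all
test sections $u$ on the model edge and all $\delta>0$,
\[
\|w\,x^{-j-1}P^{j+1}u\|\le\frac{\gamma}{\gamma-j-\frac12}\,\|w\,x^{-j}P^jD_pu\| .
\]
\end{lemma}

\begin{proof}
Since $x^{f/2}$ commutes with $P$, we may take $D_p=A+x^{-1}P$ and use the product
measure. The operator $B=x^{1/2}Ax^{1/2}=xA+\frac12\Gamma$ is symmetric and
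anticommutes with $P$. Hence $\|Pv\pm Bv\|^2=\|Pv\|^2+\|Bv\|^2$ on test sections. Put
$v=w\,x^{-j-1}P^ju$. With the sign $\pm=(-1)^j$, (P1) and \eqref{eq:w} give
\begin{align*}
w\,x^{-j}P^jD_pu&=w\,x^{-j}(\pm A+x^{-1}P)(x^{j+1}w^{-1}v)\\
&=Pv\pm Bv\pm\bigl(j+w-\tfrac12\bigr)\Gamma v .
\end{align*}
Since $0<w<1$, the triangle inequality and \eqref{eq:gap} yield
\[
\|w\,x^{-j}P^jD_pu\|\ge\|Pv\|-\bigl(j+\tfrac12\bigr)\|v\|
\ge\Bigl(1-\frac{j+\frac12}{\gamma}\Bigr)\|Pv\| .\qedhere
\]
\end{proof}

\section{Two auxiliary estimates}

We need the usual elliptic estimate and a bound for the error made in freezing
coefficients. Neither involves the Witt condition, and both follow from the
expression of $D$ in a frame.

Let $e_i=\rho^{-1}V_i$ be an orthonormal frame of ${}^{ie}TM$ over an open subset of
$\widetilde M$, so that the $V_i$ are a local basis of $\Ve$. By \eqref{eq:tangent}
there are smooth functions $\kappa_{ik}^l$ with
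\begin{equation}\label{eq:bracket}
\rho^2[e_i,e_k]=[V_i,V_k]-\frac{V_i\rho}{\rho}V_k+\frac{V_k\rho}{\rho}V_i
=\sum_l\kappa_{ik}^lV_l .
\end{equation}
By Koszul's formula, the Levi-Civita coefficients $g(\nabla_{V_i}e_k,e_l)$ are
constant linear combinations of these functions. Hence $\operatorname{div}V_i$ is
smooth, and in the trivialization of $E$ given by the frame
\begin{equation}\label{eq:frame}
\rho D=\sum_ic_iV_i+\sum_{i,k,l}\kappa_{ik}^lZ_{ikl}.
\end{equation}
Here $c_i$ and $Z_{ikl}$ are constant matrices independent of the metric, and the $c_i$
are skew-adjoint and satisfy the Clifford relations. In particular
$\rho D\in\Diff^1$, so that
\begin{equation}\label{eq:bounded}
D\colon\sH^{j+1,j+1}\to\sH^{j,j}\quad\text{is bounded for all } j\ge0 .
\end{equation}
By (P2) and \eqref{eq:frame} on $F$, also $\rho\,x^{-1}P=\rho_FP$ lies in $\Diff^1$.
So \eqref{eq:bounded} holds for $x^{-1}P$ in place of $D$, on sections supported in
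$\cU_{1/2}$.

To compare $D$ with $D_p$, write $g=g_p(G\,\cdot,\cdot)$. The smooth automorphism
$G^{-1/2}$ of ${}^{ie}TM$ carries $g_p$-orthonormal frames to $g$-orthonormal frames.
Following Bourguignon and Gauduchon \cite{BG}, we use it to identify the bundles $E$
of the two metrics. The two $L^2$-norms are then equivalent over $\cU_{1/2}$.

\begin{lemma}\label{lem:aux}
Let $j\ge0$ be an integer. For all test sections $u$ supported in $\cU_r$ and all
$\delta>0$,
\begin{align}
\|wu\|_{j+1,j+1}&\le C\|wDu\|_{j,j}+C\|\rho^{-j-1}wu\|,\label{eq:elliptic}\\
\|w(D-D_p)u\|_{j,j}&\le Cr\,\|wu\|_{j+1,j+1}.\label{eq:freeze}
\end{align}
\end{lemma}

\begin{proof}
For $V\in\Ve$ we have $Vw=\frac{Vx}{x}(1-w)w$. So by \eqref{eq:tangent} and (M),
every $L\in\Diff^1$ satisfies
\begin{equation}\label{eq:comm}
\|L(wu)-wLu\|_{s,a}\le C\|wu\|_{s,a}.
\end{equation}

We prove \eqref{eq:elliptic}. The formal adjoint of $V_i$ is
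$V_i^t=-V_i-\operatorname{div}V_i$, and $[V_i,V_k]\in\Ve$. Therefore \eqref{eq:frame}
and the Clifford relations show that locally
$(\rho D)^t(\rho D)-\sum_iV_i^tV_i\in\Diff^1$. Pairing with $u$ and using a finite
partition of unity on $\widetilde M$, we get
$\|u\|_{1,0}^2\le C\|\rho Du\|^2+C\|u\|_{1,0}\|u\|$. This gives the case $s=a=0$ of
\[
\|u\|_{s+1,a}\le C\|\rho Du\|_{s,a}+C\|u\|_{s,a}.
\]
The general case follows by applying this one to $L(\rho^{-a}u)$ for
$L\in\mathcal W_s$, since $[\rho D,L]\in\Diff^s$ and
$\rho^a[\rho D,\rho^{-a}]\in\Diff^0$. Now take $a=j+1$, replace $u$ by $wu$ and use
\eqref{eq:comm}. We obtain
\[
\|wu\|_{s+1,j+1}\le C\|wDu\|_{s,j}+C\|wu\|_{s,j+1}.
\]
Chaining these inequalities for $s=j,j-1,\dots,0$ gives \eqref{eq:elliptic}.

We prove \eqref{eq:freeze}. Let $\mathcal I\subset C^\infty(\widetilde{\cU})$ be the
ideal of functions vanishing on $\{x=0,\ y=0\}$. It is generated by $x,y_1,\dots,y_b$,
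and $\Ve$ preserves it by \eqref{eq:tangent}. Since $G$ is the identity over
$\{x=0,\ y=0\}$, the fields $V_i$ of corresponding frames for $g$ and $g_p$ agree
modulo $\mathcal I\,\Ve$. By \eqref{eq:bracket}, their functions $\kappa_{ik}^l$ agree
modulo $\mathcal I$. Thus \eqref{eq:frame} gives
\[
\rho(D-D_p)=xL_0+y_1L_1+\dots+y_bL_b,\qquad L_i\in\Diff^1 .
\]
The functions $x,y_i$ and all their iterated edge derivatives lie in $\mathcal I$, so
they are $O(r)$ on $\cU_r$. Hence the left side of \eqref{eq:freeze} is at most
$Cr\sum_i\|wL_iu\|_{j,j+1}$, and \eqref{eq:comm} completes the proof.
\end{proof}

\section{Domains of the powers of a Dirac operator on a stratified space}

All cases of the main theorem follow from one regularity statement for the first
order operator.

\begin{proposition}\label{prop:reg}
Assume the spectral Witt condition with gap $\gamma$, and let $j$ be an integer with
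$0\le j<\gamma-\frac12$. If $u$ and $Du$ lie in $\sH^{j,j}(M)$, then
$u\in\sH^{j+1,j+1}(M)$.
\end{proposition}

\begin{proof}
By compactness it suffices to show that the integrals defining $\|u\|_{j+1,j+1}$
converge in a neighborhood of each $p\in\overline M$. We use induction on the depth of
$p$, for all spaces, all admissible $j$ and all $u$ at once. In depth zero the claim is
interior elliptic regularity. Let $p$ be singular, and assume the claim at all points
of smaller depth.

\medskip
\textbf{Step 1:} \emph{An estimate on the link.}
By the induction hypothesis the proposition holds for $D_F$. By (P2) it then holds with
$P$ in place of $D_F$. The closed graph theorem gives, in the norms of $F$,
\[
\|v\|_{i+1,i+1}\le C\|Pv\|_{i,i}+C\|v\|_{i,i},\qquad 0\le i\le j,
\]
for $v\in C_0^\infty(F,E)$. Iterating this and using \eqref{eq:gap}, we find
\begin{equation}\label{eq:link}
\|\rho_F^{-j-1}v\|\le C\sum_{i=0}^{j+1}\|P^iv\|\le C\|P^{j+1}v\| .
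\end{equation}

\medskip
\textbf{Step 2:} \emph{An estimate near $p$.}
Let $v$ be a test section supported in $\cU_r$. We apply in turn \eqref{eq:link} on
each fiber, Lemma~\ref{lem:hardy}, the bound \eqref{eq:bounded} for $x^{-1}P$, and
\eqref{eq:freeze}. Since $w$ commutes with $P$, this gives
\begin{align*}
\|\rho^{-j-1}wv\|&\le C\|w\,x^{-j-1}P^{j+1}v\|\le C\|(x^{-1}P)^j\,wD_pv\|\\
&\le C\|wD_pv\|_{j,j}\le C\|wDv\|_{j,j}+Cr\|wv\|_{j+1,j+1}.
\end{align*}
Insert this into \eqref{eq:elliptic}, and fix $r$ so small that the last term can be
absorbed. Then, for all $\delta>0$,
\begin{equation}\label{eq:apriori}
\|w_\delta v\|_{j+1,j+1}\le C\|w_\delta Dv\|_{j,j}.
\end{equation}
By density and \eqref{eq:bounded}, this holds for every $v\in\sH^{j+1,j+1}$ supported
in $\cU_r$.

\medskip
\textbf{Step 3:} \emph{Regularity near $p$.}
Let $\psi(x,y)$ be a smooth cutoff function supported in $\cU_r$ and equal to $1$ near
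$p$. Since $[D,\psi]=c(d\psi)$ is smooth on $\widetilde M$, we may replace $u$ by
$\psi u$. Put $\chi_\epsilon=\chi(x/\epsilon)$. The support of $\chi_\epsilon u$ is a
compact set of points of smaller depth than $p$, so $\chi_\epsilon u\in\sH^{j+1,j+1}$
by the induction hypothesis. Thus \eqref{eq:apriori} applies to it. With
$\varphi(t)=t\chi'(t)$ we have
\[
w_\delta D(\chi_\epsilon u)=w_\delta\chi_\epsilon Du
+\varphi(x/\epsilon)\,\frac{c(dx)u}{x+\delta}.
\]
By (M), the first term has $\sH^{j,j}$-norm at most $C\|Du\|_{j,j}$. For fixed $\delta$
the section $(x+\delta)^{-1}c(dx)u$ lies in $\sH^{j,j}$. So, again by (M), the second
term tends to zero in $\sH^{j,j}$ as $\epsilon\to0$. Therefore
\[
\limsup_{\epsilon\to0}\|w_\delta\chi_\epsilon u\|_{j+1,j+1}\le C\|Du\|_{j,j}
\]
with $C$ independent of $\delta$. On compact subsets of $\{x>0\}$, both $\chi_\epsilon$
and $w_\delta$ converge to $1$ with all derivatives. Fatou's lemma, applied first as
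$\epsilon\to0$ and then as $\delta\to0$, gives $\|u\|_{j+1,j+1}\le C\|Du\|_{j,j}<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:bounded} and the density of test sections,
$\sH^{k,k}\subset\sD_{\min}(D^k)$ for every $k\ge1$. Proposition~\ref{prop:reg} with
$j=0$ gives $\sD_{\max}(D)\subset\sH^{1,1}$. Hence the closure $\overline D$ of $D$ is
self-adjoint, and so are its powers.

We claim that $\sD(\overline D{}^{\,j})\subset\sH^{j,j}$ for $0\le j\le m$. Suppose
this holds for some $j<m$, and let $u\in\sD(\overline D{}^{\,j+1})$. Then $u$ and $Du$
lie in $\sD(\overline D{}^{\,j})\subset\sH^{j,j}$. Since $j\le m-1<\gamma-\frac12$,
Proposition~\ref{prop:reg} gives $u\in\sH^{j+1,j+1}$. This proves the claim, and so
\[
\sD(\overline D{}^{\,m})\subset\sH^{m,m}\subset\sD_{\min}(D^m).
\]
A self-adjoint operator has no proper symmetric extension. Hence both inclusions are
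equalities, and the minimal extension of $D^m$ is self-adjoint. Its adjoint is the
maximal extension, which proves \eqref{eq:main}. The last assertion of the theorem is
Example~\ref{ex:surface} below.
\end{proof}

\appendix
\section{Optimality of the spectral gap}

\begin{example}\label{ex:torus}
Regard a flat four-torus as a stratified space with one marked point, whose link is the
round sphere $\mathbb S^3$. Let $D$ be either of the two operators. If $Sv=\lambda v$
with $v\ne0$, then by \eqref{eq:model} the section $x^{-\lambda-3/2}v$ is annihilated
by the Euclidean operator $D_p$ on $\R^4\setminus\{0\}$. Its Cartesian components are
homogeneous harmonic functions, so their degree $-\lambda-\frac32$ is an integer
different from $-1$. The spectrum of $S$ is symmetric, because $\Gamma S=-S\Gamma$.
Hence $|\lambda|\ge\frac32$, and the spectral Witt condition holds with
$\gamma=\frac32>1$.

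A smooth section on the torus that does not vanish at the marked point lies in
$\sD_{\max}(D^2)$. It does not lie in $\rho^2L^2$, since
$\int_0^1x^{-4}\,x^3\,dx=\infty$. Thus $\sD_{\max}(D^2)\ne\sH^{2,2}$.
\end{example}

\begin{example}\label{ex:surface}
Let $\gamma>0$, and give $\mathbb S^2$ a metric with one singular point, near which it
is the exact cone over a circle of length $\pi/\gamma$. Let $D$ be the spin Dirac
operator. The induced spin structure on the circle is the antiperiodic one. So the
eigenvalues of $S$ are the odd multiples of $\gamma$, and the gap is $\gamma$. Choose
$v\ne0$ with $Sv=-\gamma v$. After the rescaling \eqref{eq:model}, in which the radial
measure is $dx$, we have near the vertex
\[
D(x^tv)=(t-\gamma)\,x^{t-1}\Gamma v,\qquad
D^2(x^tv)=-(t-\gamma)(t+\gamma-1)\,x^{t-2}v .
\]
Let $\psi$ be a cutoff function equal to $1$ near the vertex. Then $\psi x^\gamma v$
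lies in $\sD_{\max}(D^m)$ for all $m$, but it lies in $\rho^mL^2$ only if
$\gamma>m-\frac12$. So \eqref{eq:main} fails whenever $\gamma\le m-\frac12$.

For $\frac12<\gamma<\frac32$ the operator $D^2$ is not even essentially self-adjoint.
Indeed, $\psi x^{1-\gamma}v$ lies in $\sD_{\max}(D^2)$ but not in $\sD_{\max}(D)$. On
the other hand $\sD_{\min}(D^2)\subset\sD_{\max}(D)$, because
$\|Du\|^2\le\|D^2u\|\,\|u\|$ on test sections.
\end{example}

\end{document}
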